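# Edge-Private Matching Kernels under Deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

A matching pairs up participants along the edges of a graph. When the edges are sensitive, private coordination can give each participant a short list of partners that still supports a large matching. Known protocols need a graph that is fixed or only grows. We remove this restriction. For an arbitrary sequence of $T$ graphs on $n$ vertices, we give a local protocol with pure event-level edge privacy whose shortlists have capacity polylogarithmic in $n$ and $T$. At every time, the selected edges are within a factor $1+\eta$ of the best edge count under that capacity, and they contain a matching within a factor $3/2+\eta$ of the maximum. Neither bound has an additive loss.

The protocol rests on a general result. Adaptively chosen counting queries on data undergoing insertions and deletions can be answered, under pure differential privacy, within a factor $1+\eta$ and a polylogarithmic additive error. Even for static data and a fixed list of queries, the previous pure-privacy bound grew as the square root of the number of records. The same result gives fully dynamic local protocols for all core numbers and for the densest subgraph, each with factor $1+\eta$ and polylogarithmic additive error.

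## 1 Introduction

Relationships end as well as begin. A graph recording who may work with whom therefore loses edges, and a plan computed from yesterday's graph can be useless today.

Dinitz, Li, Liu, and Zhou (2025) showed how participants can make such a plan without exposing their relationships. Differentially private messages define a public set of *candidate* pairs. A participant's *shortlist* consists of its true neighbors among those candidates. With logarithmic capacity, their shortlists approximate both the best edge count and the maximum matching within a factor $2+\eta$. They handle insertions with a trusted curator and leave deletions open.

Deletions are an obstacle well beyond matching. On a growing graph, an algorithm can wait until the optimum increases by a constant factor and then recompute. This happens only logarithmically often. With deletions, the optimum can rise and fall indefinitely, and an old edge pays for every recomputation. Accordingly, the known polylogarithmic error bounds for matchings, core numbers, and dense subgraphs require updates that go in one direction. We ask: *Can a private protocol keep a near-optimal solution at every time, at polylogarithmic cost, while edges come and go arbitrarily?*

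**Main result and its mechanism.** Theorem 3 answers this question for shortlists, in the local model and with pure privacy. It also improves the two approximation factors to $1+\eta$ and $3/2+\eta$. Theorem 12 answers it for core numbers and dense subgraphs.

The protocols recompute their solutions from scratch at every time. They can afford to do so because they read the graph only through questions of the form "how many neighbors does $v$ have in this set?" Theorem 4 answers polynomially many such questions, chosen adaptively on changing data, with small relative error and polylogarithmic additive error.

**Why can so many counts be private?** Each vertex keeps a public weight for every possible neighbor and answers from those weights. When the weights in a queried set are off by a factor, it corrects that set. There may be many corrections in total. We arrange them so that *each possible neighbor takes part in only logarithmically many*. The proof uses a potential that deletions can only decrease. We then give a threshold test that charges a record only for its own corrections, and does so with pure privacy.

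### 1.1 Related work

Continual release begins with Dwork et al. (2010) and Chan et al. (2011). Fichtenberger et al. (2021) treat monotone graph statistics. Epasto et al. (2024) release core numbers and dense subgraphs under insertions; see also Zhou (2025). For fully dynamic graphs, Raskhodnikova and Steiner (2025) give algorithms with polynomial additive error. They and Epasto et al. prove polynomial lower bounds when no multiplicative error is allowed. Aryanfard et al. (2025) extend such bounds to insertions only. Multiplicative slack also helps for other streaming statistics (Aamand et al., 2026; Li et al., 2026). We know of no earlier fully dynamic private algorithm for our graph problems with a constant factor and polylogarithmic additive error or capacity.

The closest result to Theorem 4 is PREM (Ghazi et al., 2025), which builds on private multiplicative weights (Hardt and Rothblum, 2010). For static data and a query list known in advance, PREM achieves relative error with a polylogarithmic additive term under *approximate* privacy. Its pure-privacy additive term grows as the square root of the number of records, and its authors leave this gap open. We take from PREM the idea of testing for multiplicative errors while charging records individually.

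Individual charging is due to Kaplan et al. (2021) and was refined by Cohen and Lyu (2023), both with approximate privacy. Ghazi et al. (2024) obtain pure privacy by subsampling when added records can only raise the tested scores. We need tests in both directions.

Several other ingredients are borrowed. Our potential is the exponential loss of boosting (Freund and Schapire, 1997), and our levels resemble the branching programs of Long and Servedio (2005). Grouping records by arrival time follows Bentley and Saxe (1980); Qiu and Yi (2022) use interval decompositions for private dynamic queries with additive error. Public prices with private decoding come from Hsu et al. (2016). The factor $3/2$ comes from edge-degree constrained subgraphs (Bernstein and Stein, 2016; Assadi and Bernstein, 2019).

## 2 Model, Notation, and Main Guarantees

The input is a sequence $G_1,\dots,G_T$ of simple graphs on a public set $V$ of $n\ge2$ vertices. Consecutive graphs may differ in any number of edges. At time $t$, vertex $v$ learns its neighbor set $N_{G_t}(v)$.

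Write $d_F(v)$ for the degree of $v$ in an edge set $F$, and $\Delta(F)$ for the largest degree. Let $\nu_b(G)$ be the largest size of an edge set $F\subseteq E(G)$ with $\Delta(F)\le b$. Thus $\nu_1$ is the maximum matching size.

Throughout, $0<\varepsilon\le1$ is the privacy budget, $0<\rho<1/4$ is the failure probability, and $0<\eta,\sigma\le1$ are accuracy parameters. We abbreviate $r=1+\sigma$. An unmarked logarithm is natural. Running times assume real arithmetic and exact sampling.

**Definition 1 (Lifetimes and local protocols).** A *lifetime* of a pair is a maximal interval of times during which that pair is an edge. Two sequences are *neighboring* if one results from the other by erasing one lifetime. A protocol is *$\varepsilon$-locally edge-private* ($\varepsilon$-LEDP) if both of the following hold.

- Each vertex computes its messages from its own lists so far, its own randomness, and public information.
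- On neighboring sequences, the probability of any set of complete transcripts, including public coins, differs by a factor of at most $e^\varepsilon$.

This is *event-level* privacy: it hides an insertion together with the corresponding deletion, however far apart they are. For $T=1$ and for insertion-only streams, the neighboring relation is that of Dinitz et al. Cancelling a deletion and the next insertion of the same pair takes three neighboring steps.

**Definition 2 (Current-list decoding).** The transcript through time $t$ determines a candidate graph $C_t\subseteq\binom V2$. The selected edges are $M_t=E(G_t)\cap C_t$. Each vertex finds its selected edges from $C_t$ and its current neighbor list.

**The main theorem.** Let $U$ be the total number of lifetimes, which is the number of edge insertions, and put
$$\Lambda=\log\frac{nT}{\eta\rho}.$$

**Theorem 3 (Fully dynamic shortlists).** There is a universal constant $c_0$ with the following property. For every integer
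$$b\ge c_0\,\frac{\Lambda^6}{\eta^7\varepsilon},$$
a polynomial-time $\varepsilon$-LEDP protocol guarantees, with probability at least $1-\rho$, that at all times $t$
$$\Delta(M_t)\le b,\qquad |M_t|\ge\frac{\nu_b(G_t)}{1+\eta},\qquad \nu_1(M_t)\ge\frac{\nu_1(G_t)}{3/2+\eta}.$$
On the same event, the whole execution takes $T+O(U\Lambda^2/\eta^2)$ rounds, and the vertices post $O(U\Lambda^3/\eta^2)$ bits. Input-independent public coins are not included in this count.

**The counting theorem.** The underlying result does not concern graphs. A *record* has a type in a finite public set $\mathcal X$ and is alive during an interval of $\{1,\dots,T\}$. The mechanism learns of its arrival and departure as they happen. Neighboring datasets differ by one record.

Let $D_t(x)$ count the live records of type $x$ at time $t$. A *linear query* at time $t$ is a function $f:\mathcal X\to[0,1]$, with value $q=\sum_xf(x)D_t(x)$. An answer $\hat q\ge0$ is *$(\sigma,\alpha)$-accurate* if
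$$\hat q\le(1+\sigma)q+\alpha\qquad\text{and}\qquad q\le(1+\sigma)\hat q+\alpha.\tag{1}$$

**Theorem 4 (Pure relative-error release on changing data).** Let $N\ge\max\{2,|\mathcal X|\}$. A pure $\varepsilon$-differentially private mechanism answers $k$ adaptively chosen linear queries online, in time polynomial in $N,T,k,1/\sigma$. If at most $N$ records are alive at each time, then with probability at least $1-\rho$ all answers are $(\sigma,\alpha)$-accurate, where
$$\alpha=O\!\left(\frac{\log^2(2T)}{\sigma^5\varepsilon}\,\log^4\frac{NTk}{\sigma\rho}\right).$$

For static data and a fixed query list, the mechanism also produces one synthetic histogram that is accurate on the whole list (Appendix B.2). For fixed $\sigma$, this replaces the square-root term in the pure-privacy bound of Ghazi et al. (2025) by a polylogarithm.

**What do observers learn?** They see the transcript and hence every $C_t$. If a lifetime of $\{u,v\}$ is erased, all other vertices keep the same neighbor lists. Their shortlists are then a fixed function of the transcript, so the privacy bound covers those shortlists too.

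## 3 Private Counting and the Dynamic Construction

### 3.1 Charging a record only for its own corrections

A test is specified by a public set $A\subseteq\mathcal X$ and a private score $z$. The score depends only on records with types in $A$, and one record changes it by at most one.

**The damped test.** Fix $0<a\le1/2$, $0<\gamma<1$, and a margin $K$. At the start, draw independent secret integers $J_x$, one for each type, with
$$\mathbb P[J_x=j]=(1-\gamma)\gamma^j\qquad(j=0,1,\dots).$$
Write $J(A)=\sum_{x\in A}J_x$. Using fresh randomness, $\mathsf{Test}(A,z)$ is positive with probability
$$1-\exp\!\big(-2^{-J(A)}e^{a(z-K)}\big).\tag{2}$$

**Lemma 5 (Pure individual charging).** Fix a finite sequence of sets $A_i$ and outcomes. Suppose type $x$ lies in at most $L$ of the sets with a positive outcome. Let two score sequences satisfy $|z_i-z_i'|\le\mathbf 1\{x\in A_i\}$. Then the probabilities that they give to the fixed outcomes differ by a factor of at most
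$$\exp\!\big(a(3L+2\log(1/\gamma))\big).$$

**Why damping helps.** We choose $\gamma$ so small that every $J_x$ is zero with high probability. The dampers matter only for unlikely transcripts, which pure privacy must also cover. Without them, a long run of surprising negative outcomes could give unbounded evidence about one record. With them, a larger value of $J_x$ explains that run better than the record does. Appendix A proves the lemma.

### 3.2 Levels: why each type is corrected only a few times

Suppose first that records are only deleted. Write $D(A)$ for the current number of live records with types in $A$. Each type has a public *weight* $w(x)$, and $w(A)$ is the total weight in $A$. Each type also has a public *level*, which counts its corrections. Set
$$L=\big\lfloor18\sigma^{-2}\log(2N^2)\big\rfloor+2.\tag{3}$$

> **Algorithm 1: counting under deletions.**
> Initially every type has weight $1/N$ and level $0$. To answer a query set $Q\subseteq\mathcal X$, process the levels $i=0,\dots,L-1$ in increasing order. Split the types of $Q$ currently at level $i$ into classes of equal weight. For each class $A$:
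>
> 1. If $\mathsf{Test}\big(A,\ D(A)-r\,w(A)\big)$ is positive, multiply the weights in $A$ by $r$ and move $A$ to level $i+1$.
> 2. Otherwise, if $\mathsf{Test}\big(A,\ w(A)/r-D(A)\big)$ is positive, divide the weights in $A$ by $r$ and move $A$ to level $i+1$.
>
> After the last level, answer $w(Q)$. All outcomes are public.

A type at level $L$ is never tested again. The hypothesis of Lemma 5 therefore holds on every execution. Call a positive outcome *correct* if its score is at least $1$. Call a negative outcome correct if its score is at most $2K$.

**Lemma 6 (Few corrections per type).** Suppose Algorithm 1 starts with $s\le N$ records, no record is added later, and all outcomes are correct. Then:

1. No type reaches level $L$, and all weights stay in $[1/N,N]$.
2. Every answer is $(\sigma,\alpha_0)$-accurate, where $\alpha_0=4KL(1+2\log_rN)$.
3. At most $2Ls$ outcomes are positive.

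**Why the levels do not run out.** Give type $x$ the potential $D(x)/\sqrt{w(x)}+\sqrt{w(x)}$. A correction multiplies the potential of its class by at most $1-\Omega(\sigma^2)$. A deletion also lowers the potential. The total potential that ever enters level $i$ thus decays geometrically in $i$. Any correction needs at least one unit, so high levels are never used. Appendix B.1 gives the calculation.

### 3.3 Adding insertions and running a static algorithm

We keep one copy of Algorithm 1 for each dyadic time interval. A copy starts at the end of its interval and holds the surviving records that arrived in that interval. It subsequently sees only deletions. At any time, $O(\log(2T))$ copies partition the live records, and we add their answers. This gives Theorem 4.

In a graph, each vertex runs this mechanism on its own neighbors. A *degree query* $(v,f)$, with $f:V\to[0,1]$, asks for $\sum_{u\in N_G(v)}f(u)$.

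**Proposition 7 (From degree queries to dynamic protocols).** Let $\mathcal A$ be a deterministic algorithm that reads a graph through at most $q$ degree queries, whatever answers it receives. Put $\Lambda_q=\log(nTq/(\sigma\rho))$. There is an $\varepsilon$-LEDP protocol with the following guarantee, which holds with probability at least $1-\rho$. At every time $t$, it publishes a run of $\mathcal A$ whose answers are all $(\sigma,\alpha)$-accurate for $G_t$, where
$$\alpha=O\big(\Lambda_q^6/(\sigma^5\varepsilon)\big).$$
On the same event it uses $T+O(U\Lambda_q^2/\sigma^2)$ rounds and $O(U\Lambda_q^3/\sigma^2)$ posted bits. Its running-time overhead is polynomial.

Communication is small because anyone can run $\mathcal A$ on the public weights. The vertices check that run locally and speak only to correct a weight. Appendix B.3 gives the details.

### 3.4 Turning counts into the two approximation guarantees

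It remains to find shortlists in one graph $G$ from approximate degree queries. Each vertex gets a public integer price $y_v$. Pairs with a higher total price are less likely to be candidates. Set
$$m=\lceil\sigma^{-1}\log_rn\rceil,\qquad p(s)=\min\{1,r^{m-s}\},\qquad \ell_v=\sum_{u\in N_G(v)}p(y_u+y_v).$$
The *load* $\ell_v$ is the value of a degree query. For a scale $B$, we steer it toward a target $g(y_v)$. We use the *flat* target $g(j)=B$ and the *linear* target $g(j)=Bj/m$.

> **Algorithm 2: price balancing.**
>
> 1. Set $y_v=m$ for every $v$.
> 2. Obtain an answer $\hat\ell_v$ for every load.
> 3. If some $v$ has $y_v<2m$ and $\hat\ell_v>g(y_v)+10\sigma B$, increase the first such price by one. Otherwise, if some $v$ has $y_v>0$ and $\hat\ell_v<g(y_v)-10\sigma B$, decrease the first such price by one.
> 4. If a price changed and at most $3nm/\sigma$ changes have occurred, return to step 2.
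> 5. Using fresh public coins, put each pair with $y_u+y_v\le(1+\sigma)m$ into $C$ independently with probability $p(y_u+y_v)$.

**Lemma 8 (Balanced selection).** Let $\sigma\le1/100$, $\alpha\ge1$, and $B\ge\alpha/\sigma$. Suppose all answers are $(\sigma,\alpha)$-accurate. Put $H=E(G)\cap C$ and $\pi_v=y_v/m$. Except with probability $2n\exp(-\sigma^2B/7)$ over step 5:

- (a) Every edge $uv\in E(G)\setminus H$ has $\pi_u+\pi_v>1$.
- (b) Every edge $uv\in H$ has $\pi_u+\pi_v\le1+\sigma$.
- (c) Every vertex has $d_H(v)\le g(y_v)+16\sigma B$. If $\pi_v>0$, then also $d_H(v)\ge g(y_v)-16\sigma B$.

**Lemma 9 (Two consequences of balance).** Assume (a)–(c) and $\sigma\le1/100$. With the flat target, $\Delta(H)\le(1+16\sigma)B$, and every integer $b\ge B$ satisfies
$$\nu_b(G)\le\frac{(1+\sigma)\,b}{(1-16\sigma)B}\,|H|.\tag{4}$$
With the linear target,
$$\begin{aligned}d_H(u)+d_H(v)&\le(1+33\sigma)B&&\text{for }uv\in H,\\ d_H(u)+d_H(v)&\ge(1-32\sigma)B&&\text{for }uv\in E(G)\setminus H.\end{aligned}\tag{5}$$

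Inequality (4) is approximate complementary slackness. Condition (5) makes $H$ an edge-degree constrained subgraph, which preserves nearly two thirds of a maximum matching. Theorem 3 takes the union of a flat run that uses most of the capacity and a linear run that uses the rest. Appendix C proves both lemmas and checks the constants.

## 4 Why the Guarantees Take This Form

Two features are explained by earlier work. The relative error in Theorem 4 cannot be removed, by the reconstruction attack of Dinur and Nissim (2003). A capacity of order $\min\{n,\log(1/\rho)/\varepsilon\}$ is needed for small $\rho$ even when $T=1$ (Dinitz et al., 2025). We consider two further features. The proofs are in Appendix D.

### 4.1 Protecting the entire history of a pair

*Item-level* privacy hides all lifetimes of one pair at once. Aryanfard et al. (2025) show that it forces polynomial error for numerical graph statistics. It also rules out short lists, for any approximation factor.

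**Proposition 10 (Capacity under item-level privacy).** Suppose a protocol is pure $\varepsilon$-private for any two sequences that differ only in the history of one pair. Suppose that on every input, with probability at least $1/2$, all times satisfy $\Delta(M_t)\le b$, and $M_t\neq\varnothing$ whenever $G_t$ has an edge. Then
$$b\ge\min\left\{\frac n2,\ \frac{T\log(4/3)-\log2}{2\varepsilon}\right\}.$$

### 4.2 Going below the factor 3/2

Approximate degree queries cannot see isolated pendant edges. The argument of Goel et al. (2012) then shows that no algorithm relying only on (1) can improve our matching factor.

**Proposition 11 (Limit of approximate degree queries).** Fix $0<\xi<1/2$. Consider a randomized algorithm that reads $G$ only through degree queries and outputs a candidate graph $C$. Suppose that, whenever its answers have additive error at most one, it achieves
$$\Delta(E(G)\cap C)\le b,\qquad \nu_1(E(G)\cap C)\ge\frac{\nu_1(G)}{3/2-\xi}$$
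with probability at least $3/4$. Then $b\ge n^{\Omega(1/\log\log n)}$ for infinitely many $n$.

This restricts our method. It is not a lower bound for all private protocols.

## 5 Core Numbers, Dense Subgraphs, and Optimal Values

Proposition 7 applies to any algorithm that tolerates approximate degrees. The *core number* $c_t(v)$ is the largest minimum degree of a subgraph of $G_t$ containing $v$. The *density* of a nonempty vertex set is its number of internal edges divided by its size. Let $\delta_t^*$ be the largest density in $G_t$.

**Theorem 12 (Further fully dynamic guarantees).** For some $\alpha^*=O(\Lambda^6/(\eta^5\varepsilon))$, each of the following can be published in polynomial time. In each case, the guarantee holds at all times with probability at least $1-\rho$.

1. By an $\varepsilon$-LEDP protocol: estimates for all vertices, satisfying
$$c_t(v)/(1+\eta)-\alpha^*\le\hat c_t(v)\le(1+\eta)c_t(v)+\alpha^*.$$
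2. By an $\varepsilon$-LEDP protocol: a vertex set of density at least $\delta_t^*/(1+\eta)-\alpha^*$ in $G_t$.
3. By a pure $\varepsilon$-private curator: an $(\eta,\alpha^*)$-accurate estimate of $\nu_b(G_t)$, for any given $b\ge c_1\Lambda^6/(\eta^7\varepsilon)$, where $c_1$ is a universal constant.

Appendix E contains the proofs. The multiplicative error in part 1 is necessary even for one vertex under insertions (Aryanfard et al., 2025).

| Output | Closest earlier result with polylogarithmic cost | This paper (pure privacy, with deletions) |
|---|---|---|
| Shortlists | $2+\eta$; static and local, or insertions and central (Dinitz et al.) | $1+\eta$ for edge count, $3/2+\eta$ for matching; local |
| All core numbers | $2+\eta$; insertions; central (Epasto et al.) | $1+\eta$; local |
| Dense vertex set | $1+\eta$; insertions; central (Epasto et al.) | $1+\eta$; local |
| Linear queries | $1+\sigma$; static; fixed list; approximate privacy (Ghazi et al., 2025) | $1+\sigma$; adaptive queries |

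## 6 Discussion

**What the generality costs.** Our powers of the logarithm and of $1/\eta$ are not optimized, and the constants are large. On a fixed graph, Dinitz et al. need only one logarithm of capacity. Under approximate privacy, PREM has a better dependence on $\sigma$ and $\log|\mathcal X|$. Our results show that deletions, adaptive queries, and pure privacy together cost only polylogarithmic factors for fixed accuracy.

**Inputs that react to the transcript.** The privacy proof fixes a transcript, and the accuracy proof conditions on the past. Both therefore apply when $G_t$ is chosen after seeing earlier messages. In that setting, two input strategies are neighboring if they produce equal or neighboring sequences along every transcript.

**Open directions.** We do not know whether the matching factor can reach $1+\eta$ under deletions. Proposition 11 shows that this would need finer access to the graph. We also do not estimate the *number* $\nu_1(G_t)$, since part 3 of Theorem 12 needs a polylogarithmic capacity. Finally, our amortized communication is polylogarithmic, but our computation per update is polynomial.

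## A Privacy of the Damped Test

**Proof of Lemma 5.** Condition on all dampers except $J_x$. Tests whose sets omit $x$ contribute the same factor under both score sequences, and that factor does not depend on $J_x$. For each remaining test, put
$$\lambda_i=2^{-J(A_i\setminus\{x\})}e^{a(z_i-K)}.$$
Among these tests, let $S$ be the sum of $\lambda_i$ over the negative outcomes. Taking the product over the positive outcomes, define
$$F_j=\prod_i\big(1-e^{-2^{-j}\lambda_i}\big),\qquad u_j=\gamma^jF_j\,e^{-2^{-j}S}.$$
Up to a common factor, the conditional probability of the outcomes is $\sum_{j\ge0}u_j$. Use primes for the quantities defined by $z'$.

Concavity gives $1-e^{-c\lambda}\le c(1-e^{-\lambda})$ for $c\ge1$ and $\lambda\ge0$. Each product has at most $L$ factors, and $e^{-a}\lambda_i\le\lambda_i'\le e^a\lambda_i$. Hence
$$F_j'\le e^{aL}F_j,\qquad F_j\le2^LF_{j+1},\qquad S'\ge(1-a)S.$$
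The second inequality gives
$$u_j^{1-2a}u_{j+1}^{2a}=\gamma^{j+2a}F_j^{1-2a}F_{j+1}^{2a}\,e^{-2^{-j}(1-a)S}\ \ge\ (\gamma2^{-L})^{2a}\,\gamma^jF_j\,e^{-2^{-j}(1-a)S}.$$
Now apply the first and third inequalities, followed by the weighted arithmetic–geometric mean inequality:
$$u_j'\le e^{aL}(2^L/\gamma)^{2a}\,u_j^{1-2a}u_{j+1}^{2a}\le e^{aL}(2^L/\gamma)^{2a}\big((1-2a)u_j+2a\,u_{j+1}\big).$$
Summing over $j$ and using $1+2\log2<3$ yields
$$\sum_ju_j'\le\exp\!\big(a(3L+2\log(1/\gamma))\big)\sum_ju_j.$$
Average over the other dampers. Exchanging $z$ and $z'$ gives the reverse bound. ∎

## B Complete Analysis of Count Release

### B.1 Corrections under deletions

**Proof of Lemma 6.** Consider a positive outcome on a class $A$ of common weight $\omega$. Correctness gives
$$\begin{aligned}D(A)&\ge r\omega|A|+1&&\text{for an upward correction,}\\ \omega|A|/r&\ge D(A)+1&&\text{for a downward correction.}\end{aligned}\tag{6}$$
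In the first case, the new weight $r\omega$ is at most $D(A)\le N$. In the second, the new weight $\omega/r$ is at least $1/|A|\ge1/N$. So all weights stay in $[1/N,N]$.

*One correction.* Just before the correction, the potential of $A$ is $P+R$, where
$$P=D(A)/\sqrt\omega,\qquad R=\sqrt\omega\,|A|.$$
This potential is at least one. Indeed, (6) gives $PR=D(A)|A|\ge1$ in the upward case and $R^2=\omega|A|^2\ge1$ in the downward case.

Let $X$ be the larger of $P,R$ and $Y$ the smaller. In both cases, (6) gives $X\ge rY$, and the new potential is $X/\sqrt r+Y\sqrt r$. With $\kappa=2\sqrt r/(1+r)$,
$$\kappa(X+Y)-\frac X{\sqrt r}-Y\sqrt r=\frac{(r-1)(X-rY)}{\sqrt r\,(1+r)}\ge0.$$
The correction thus multiplies the potential of $A$ by at most $\kappa$. Moreover,
$$\kappa^{-2}=1+\frac{\sigma^2}{4(1+\sigma)}\ge1+\frac{\sigma^2}8\ge e^{\sigma^2/9}.$$

*All corrections.* For each type that ever reaches level $i$, take its potential at the moment of arrival. Let $\Phi_i$ be the sum of these values. Initially,
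$$\Phi_0\le N\sqrt N+\sqrt N\le2N^2.$$
While a type waits at a level, its weight is fixed and its count can only fall. Its potential therefore cannot rise. The sets that leave level $i$ during the execution are disjoint, because levels never decrease. Summing over these sets gives $\Phi_{i+1}\le\kappa\Phi_i$.

A correction at level $i$ consequently requires
$$1\le\Phi_i\le2N^2e^{-i\sigma^2/18}.$$
By (3), this forces $i\le L-2$. Part 1 follows.

*Accuracy.* A corrected type is tested again at its new level during the same query, and no type reaches level $L$. Hence the classes that received two negative outcomes partition $Q$. Each of them satisfies
$$D(A)\le r\,w(A)+2K,\qquad w(A)\le rD(A)+4K.$$
There are $L$ levels, and at most $1+2\log_rN$ weights of the form $r^j/N$ lie in $[1/N,N]$. Summing over the classes proves part 2.

*Number of positive outcomes.* The upward corrections at one level act on disjoint sets, so their values $D(A)$ sum to at most $s$. By (6), there are at most $Ls$ upward corrections in all, and together they add weight at most $\sigma Ls$. Each downward correction removes weight $\sigma\omega|A|/r\ge\sigma$. No weight falls below its initial value, so there are at most $Ls$ downward corrections. ∎

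### B.2 Insertions, weighted queries, and parameters

**Proof of Theorem 4.** Take $L$ from (3), and set
$$d=\lfloor\log_2T\rfloor+1,\qquad W=2L^2dNk,\qquad\gamma=\frac{\rho}{4NT},$$
$$a=\frac{\varepsilon}{d\,(3L+2\log(1/\gamma))},\qquad K=1+\frac1a\log\frac{2W}\rho.$$

*The mechanism.* A dyadic interval is a set $\{j2^h+1,\dots,(j+1)2^h\}$ contained in $\{1,\dots,T\}$. There are fewer than $2T$ of them, and each time lies in at most $d$. The binary expansion of $t$ partitions $\{1,\dots,t\}$ into at most $d$ dyadic intervals. Call these intervals *active* at time $t$.

For each dyadic interval $I$, start an independent copy of Algorithm 1, with its own dampers, at time $\max I$. Its dataset consists of the live records that arrived in $I$. The active copies partition the live records. Answer a set query by adding their answers.

Decompose a linear query by its level sets as $f=\sum_jc_j\mathbf 1_{Q_j}$. There are at most $N$ terms, with $c_j\ge0$ and $\sum_jc_j\le1$. Answer the sets $Q_j$ in turn and return the same combination of their answers.

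On every execution, level $i$ has at most $i+1$ possible weights. The total number of tests is therefore at most $W$, which also gives the running time.

*Privacy.* Fix the analyst's coins and a complete sequence of outcomes. These determine all queries, weights, levels, and tested sets. Since the copies use independent randomness, the probability of the sequence is a product with one factor per copy.

An extra record of type $x$ affects at most $d$ copies. In each, it changes a score by at most one, and only when the tested set contains $x$. By Lemma 5, each affected factor changes by a ratio of at most $e^{\varepsilon/d}$. The product changes by at most $e^\varepsilon$. Sum over outcome sequences and average over the analyst's coins. The answers are functions of these outcomes and coins.

*Accuracy.* With probability at least $1-2TN\gamma=1-\rho/2$, all dampers are zero. Condition on this event and on any history. By (2), a score below $1$ gives a positive outcome with probability at most $e^{a(1-K)}=\rho/(2W)$. A score above $2K$ gives a negative outcome with probability at most
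$$\exp(-e^{aK})\le e^{-aK}\le\rho/(2W).$$
Thus all outcomes are correct with probability at least $1-\rho$.

On that event, Lemma 6 applies to every copy. Adding over the active copies and combining the level sets gives (1) with $\alpha=d\alpha_0$. Write $\Lambda_0=\log(NTk/(\sigma\rho))$. Then
$$L=O(\Lambda_0/\sigma^2),\qquad\log_rN=O(\Lambda_0/\sigma),\qquad K=O\big(d\Lambda_0^2/(\sigma^2\varepsilon)\big).$$
Hence $\alpha=O(d^2\Lambda_0^4/(\sigma^5\varepsilon))$. ∎

We record two further properties of this mechanism.

- **(P1)** Let $w_t$ be the sum of the current weight vectors of the active copies. This vector is public. A query $f$ that causes no positive outcome leaves $w_t$ unchanged and receives the answer $\sum_xf(x)w_t(x)$.
- **(P2)** When all outcomes are correct, the number of positive outcomes is at most $2Ld$ times the total number of records. This follows from part 3 of Lemma 6.

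**Synthetic data.** Let $T=1$, and let $\mathcal F$ be a fixed query list. Submit the list repeatedly, stopping after a pass without a positive outcome or after $2LN+1$ passes. By (P2), a pass without a positive outcome occurs with probability at least $1-\rho$. By (P1), the final weights are then accurate on all of $\mathcal F$, with additive error
$$O\big(\sigma^{-5}\varepsilon^{-1}\log^4(N|\mathcal F|/(\sigma\rho))\big).$$

### B.3 The local protocol

**Proof of Proposition 7.** Vertex $v$ treats each lifetime of $\{u,v\}$ as a record of type $u$. It runs the mechanism of Theorem 4 with $\mathcal X=V$, $N=n$, budget $\varepsilon/2$, and failure probability $\rho/n$. Its query limit is $k=qR$, where $R=T+4Ldn^2T$. Neither $L$ nor $d$ depends on $k$.

At time $t$, repeat the following round.

1. Everyone simulates $\mathcal A$, answering each query $(v,f)$ from the current public weights of $v$.
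2. Each vertex submits its queries from this simulation to its own mechanism.
3. Each vertex posts its identifier and the index of each positive test. It stays silent if there is none.

The posts determine all outcomes, so everyone can update the public weights. If nobody posts, the simulated run is the output for time $t$. The protocol halts if it has used $R$ rounds in total.

For privacy, fix all outcomes and public coins. The transcript probability factors over vertices and copies, as in Appendix B.2. Erasing a lifetime removes one record at each of two vertices. Each of these vertices contributes a ratio of at most $e^{\varepsilon/2}$.

With probability at least $1-\rho$, all outcomes at all vertices are correct. By (P1), the simulated answers in a silent round equal the mechanisms' answers, so they are accurate for $G_t$.

There are $2U$ records in total. By (P2), at most $4LdU$ outcomes are positive. Every round either contains a positive outcome or completes a time step. Since $U\le n^2T$, all steps finish within $T+4LdU\le R$ rounds. Each positive outcome takes $O(\log(nW))=O(\Lambda_q)$ bits to post, and $Ld=O(\Lambda_q^2/\sigma^2)$. Substituting into Theorem 4 gives the stated $\alpha$. ∎

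## C Complete Shortlist Analysis

### C.1 Balancing and sampling

**Proof of Lemma 8.** Put $\tau=\sigma B$, so that $\tau\ge\alpha\ge1$. Since $m\ge1/\sigma$, both targets satisfy the following on $\{0,\dots,2m\}$:
$$0\le g(j)\le2B,\qquad 0\le g(j)-g(j-1)\le\tau\quad(j\ge1).$$
Also $p(s-1)\le r\,p(s)$, and $p(s)\le1/n$ whenever $s\ge(1+\sigma)m$.

*Termination.* Consider the nonnegative function
$$\Psi(y)=\sum_v\sum_{j=0}^{y_v-1}g(j)+\sum_{uv\in E(G)}\ \sum_{s\ge y_u+y_v}p(s).$$
Its initial value is at most
$$2nmB+\frac{n^2}2\cdot\frac{r}{n\sigma}\le3nmB.$$

Increasing $y_v$ changes $\Psi$ by $g(y_v)-\ell_v$. If $\ell_v<g(y_v)+\tau$, then (1) gives $\hat\ell_v\le g(y_v)+5\tau$, and the algorithm does not increase $y_v$. So every increase lowers $\Psi$ by at least $\tau$.

Decreasing $y_v$ changes $\Psi$ by at most $r\ell_v-g(y_v-1)$. A decrease requires $0\le\hat\ell_v<g(y_v)-10\tau$. Using (1), $r^2\le1+3\sigma$, and $\hat\ell_v\le2B$, we obtain
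$$r\ell_v\le r^2\hat\ell_v+r\alpha\le\hat\ell_v+8\tau<g(y_v)-2\tau\le g(y_v-1)-\tau.$$
So every decrease also lowers $\Psi$ by at least $\tau$. There are at most $3nm/\sigma$ changes, and the algorithm stops because neither rule in step 3 applies.

*Final loads.* If $y_v<2m$, then
$$\ell_v\le r\big(g(y_v)+10\tau\big)+\tau\le g(y_v)+14\tau.$$
If $y_v=2m$, the same upper bound holds because $\ell_v<1$. If $y_v>0$, then $\hat\ell_v\ge g(y_v)-10\tau$, so
$$\ell_v\ge\big(g(y_v)-11\tau\big)/r\ge g(y_v)-13\tau.$$

*Sampling.* A pair with $y_u+y_v\le m$ is always a candidate. A pair with $y_u+y_v>(1+\sigma)m$ never is. This gives (a) and (b).

The excluded pairs contribute at most one to each load. Hence $d_H(v)$ is a sum of independent Bernoulli variables with mean $\mu\in[\ell_v-1,\ell_v]$, and $\mu\le3B$. Bernstein's inequality gives
$$\mathbb P\big[|d_H(v)-\mu|>\tau\big]\le2\exp\!\left(-\frac{\tau^2}{2\mu+2\tau/3}\right)\le2e^{-\sigma^2B/7}.$$
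A union bound over the vertices proves (c). ∎

### C.2 Consequences of balance

**Proof of Lemma 9.** For the flat target, the degree bound is part of (c). Put
$$Z=\sum_v\pi_vd_H(v)=\sum_{uv\in H}(\pi_u+\pi_v),\qquad\theta=\frac b{(1-16\sigma)B}\ge1.$$
Property (b) gives $Z\le(1+\sigma)|H|$. Property (c) gives $b\sum_v\pi_v\le\theta Z$.

Let $F\subseteq E(G)$ have $\Delta(F)\le b$. Sum the inequality $1\le\pi_u+\pi_v+(1-\pi_u-\pi_v)_+$ over $F$ to get
$$|F|\le b\sum_v\pi_v+\sum_{uv\in E(G)}(1-\pi_u-\pi_v)_+.$$
By (a), only edges of $H$ contribute to the last sum. By (b), each contributes at most $1+\sigma-\pi_u-\pi_v$. Therefore
$$|F|\le\theta Z+(1+\sigma)|H|-Z\le\theta(1+\sigma)|H|,$$
which is (4).

For the linear target, (c) gives $|d_H(v)-B\pi_v|\le16\sigma B$ for every vertex. When $\pi_v=0$, the lower half of this bound is trivial. Adding the bounds at two endpoints and applying (a) or (b) gives (5). ∎

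### C.3 From balance to the main guarantee

We use the following published result.

**Theorem 13 (Assadi and Bernstein, 2019, refining Bernstein and Stein, 2016).** Let $0<\xi<1/2$ and $0<\lambda\le\xi/64$. Let $\beta>\beta^-$ be integers with $\beta\ge8\lambda^{-2}\log_2(1/\lambda)$ and $\beta^-\ge(1-\lambda)\beta$. Suppose $H\subseteq E(G)$ satisfies $d_H(u)+d_H(v)\le\beta$ on its own edges and $d_H(u)+d_H(v)\ge\beta^-$ on all other edges of $G$. Then $\nu_1(G)\le(3/2+\xi)\,\nu_1(H)$.

**Proof of Theorem 3.** Set
$$\sigma=2^{-14}\eta,\qquad B_1=(1-\eta/4)b,\qquad B_2=\eta b/8.$$
Let $\mathcal A$ perform steps 1–4 of Algorithm 2 twice: with the flat target at scale $B_1$, and with the linear target at scale $B_2$. It makes $O(n^2m/\sigma)$ degree queries on every execution.

Apply Proposition 7 with failure probability $\rho/2$. Then $\Lambda_q=O(\Lambda)$, which gives the resource bounds. We may take $\alpha=c\Lambda^6/(\eta^5\varepsilon)$, with a universal constant $c$ large enough that also
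$$\alpha\ge7\sigma^{-2}\log(8nT/\rho).$$
Choose $c_0$ so that $B_1\ge B_2\ge\alpha/\sigma$.

At each time, perform step 5 for both runs, and let $C_t$ be the union of the two candidate graphs. If the protocol has halted, put $C_t=\varnothing$. This step uses only public information and fresh public coins, so privacy is preserved. By Lemma 8, the total probability of a sampling failure after accurate runs is at most
$$2T\cdot2n\,e^{-\sigma\alpha/7}\le\rho/2.$$

Assume that no failure occurs, and fix $t$. Write $M_t=H_1\cup H_2$ for the edges selected by the two runs.

*Capacity.* The first line of (5) bounds every degree in $H_2$ by $(1+33\sigma)B_2\le\eta b/7$. Hence
$$\Delta(M_t)\le(1-\eta/4+16\sigma)b+\eta b/7\le b.$$

*Edge count.* By (4),
$$|M_t|\ge|H_1|\ge(1-\eta/4-17\sigma)\,\nu_b(G_t)\ge(1-\eta/2)\,\nu_b(G_t)\ge\frac{\nu_b(G_t)}{1+\eta}.$$

*Matching.* Take
$$\beta=\lfloor(1+33\sigma)B_2\rfloor,\qquad\beta^-=\lceil(1-32\sigma)B_2\rceil,\qquad\lambda=65\sigma,\qquad\xi=\eta/3.$$
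Since degrees are integers, (5) gives the two degree conditions of Theorem 13 for $H_2$. We have $\beta^-\ge(1-\lambda)\beta$ and $\lambda\le\xi/64$. Since $\sigma B_2\ge1$, we also have $\beta>\beta^-$ and
$$\beta\ge B_2\ge\sigma^{-3}\ge8\lambda^{-2}\log_2(1/\lambda).$$
Theorem 13 gives $\nu_1(M_t)\ge\nu_1(H_2)\ge\nu_1(G_t)/(3/2+\eta)$. ∎

## D Lower-Bound Proofs

**Proof of Proposition 10.** We may assume $1\le b<n/2$. Fix a star with $2b$ edges. Choose each $G_t$ independently: with probability $1/2$ it is the whole star, and otherwise it is one uniformly random star edge.

Fix any candidate graph $C_t$. If it contains more than $b$ star edges, it violates the capacity on the whole star. Otherwise it misses at least half of the single edges. In either case it fails with probability at least $1/4$. A fixed sequence of candidate graphs therefore succeeds with probability at most $(3/4)^T$.

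Every input in this distribution differs from the empty sequence in the histories of at most $2b$ pairs. By group privacy, its transcript distribution is at most $e^{2b\varepsilon}$ times the distribution on the empty sequence. Averaging the success probability over inputs gives $1/2\le e^{2b\varepsilon}(3/4)^T$. Taking logarithms proves the claim. ∎

**Proof of Proposition 11.** Goel et al. (2012) construct the following graphs for every fixed $\zeta>0$ and infinitely many $N$. The graph $R$ is bipartite, with $N$ vertices on each side. Its edges split into $h=N^{\Omega(1/\log\log N)}$ induced matchings $F_1,\dots,F_h$, each of size at least $(1/2-\zeta)N$. Delete edges so that these matchings have a common size $s\ge(1/2-\zeta)N$.

Add a new vertex $v'$ for every vertex $v$ of $R$, so that $n=4N$. Let $G^{(i)}$ consist of $R$ and the edges $vv'$ for all $v$ not covered by $F_i$. Then $\nu_1(G^{(i)})\ge2N-s$.

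Answer all degree queries according to $R$. These answers have error at most one for every $G^{(i)}$, so one output distribution serves all $i$. By averaging, some output $C$ succeeds for at least $3h/4$ indices. Its degree guarantee gives $|C\cap E(R)|\le bN$. One of those indices therefore has $|C\cap F_i|\le2bN/h$.

Since $F_i$ is induced, every edge of $G^{(i)}$ outside $F_i$ touches one of the $2N-2s$ uncovered vertices of $R$. Thus
$$\nu_1(E(G^{(i)})\cap C)\le2N-2s+2bN/h.$$
If $b\le\zeta h$, the approximation ratio is at least $(3/2+\zeta)/(1+4\zeta)$. For small enough $\zeta$, this exceeds $3/2-\xi$. Hence $b>\zeta h$. ∎

## E Proofs for the Further Applications

We prove the three parts of Theorem 12. In the first two, take $\sigma=\eta/8$, so that $r^4\le1+\eta$. By Proposition 7, it suffices to give a deterministic algorithm for one graph that uses polynomially many $(\sigma,\alpha)$-accurate degree queries. We omit the time index.

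### E.1 Core numbers

For each $j\in\{0,\dots,n\}$, run the usual peeling procedure from $S=V$. Query the degree into $S$ of every vertex in $S$. Remove one vertex whose answer is below $j$, and repeat until there is none. Call the remaining set $S_j$. Output $\hat c(v)=\max\{j:v\in S_j\}$, which is defined because $S_0=V$.

Every vertex of $S_j$ has at least $(j-\alpha)/r$ neighbors in $S_j$. Hence $\hat c(v)\le r\,c(v)+\alpha$.

Conversely, let $S^*$ contain $v$ and induce minimum degree $c(v)$. Let $j\le(c(v)-\alpha)/r$. As long as $S^*\subseteq S$, every vertex of $S^*$ receives an answer of at least $j$. No vertex of $S^*$ is therefore removed. It follows that $\hat c(v)\ge c(v)/r-\alpha-1$. ∎

### E.2 Dense subgraphs

We balance a fractional orientation and extract a dense level set, as in Sawlani and Wang (2020). In this subsection put $m=\lceil1/\sigma\rceil$ and $h=\lceil\log_rn\rceil$. Let $\phi(s)$ be $1/2+s/(2m)$, clipped to $[0,1]$. Then $\phi$ is nondecreasing and $\phi(s)+\phi(-s)=1$.

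For each guess $j\in\{0,\dots,n\}$, start with heights $y_v=0$. Query all loads $\sum_{u\in N_G(v)}\phi(y_u-y_v)$. If some answer exceeds $j$, raise one such vertex by one and repeat. The guess *succeeds* when a height reaches $mh$. It *fails* when all answers are at most $j$.

If a guess fails, every load is at most $rj+\alpha$. Each edge is divided fully between its endpoints, so $\delta^*\le rj+\alpha$. Thus every guess $j<(\delta^*-\alpha)/r$ succeeds.

Suppose $j$ succeeds, and put $S_i=\{v:y_v\ge im\}$. Since $S_0=V$ and $S_h\ne\varnothing$, some $1\le i\le h$ satisfies $|S_{i-1}|\le r|S_i|$. Heights only increase, so the last raise of any $v\in S_i$ shows that the final heights satisfy
$$\sum_{u\in N_G(v)}\phi(y_u-y_v+1)\ge(j-\alpha)/r.$$
A nonzero term has $y_u\ge y_v-m$, and hence $u\in S_{i-1}$. Sum this inequality over $v\in S_i$. Only edges inside $S_{i-1}$ contribute, and each contributes at most $1+1/m\le r$. Therefore $S_{i-1}$ has density at least $(j-\alpha)/r^3$.

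Output this set for the largest successful guess, or $V$ if no guess succeeds. Its density is at least $\delta^*/r^4-2\alpha-1$. ∎

### E.3 The optimal edge count

The curator simulates Theorem 3 with parameters $\varepsilon/2$, $\eta/3$, and $\rho/2$. It also runs Theorem 4 on the edge lifetimes, with $\mathcal X=\binom V2$, $N=n^2$, $k=T$, $\sigma=\eta/3$, budget $\varepsilon/2$, and failure probability $\rho/2$. At time $t$ it asks the query $\mathbf 1_{C_t}$ and publishes the answer. The transcript probability factors over all copies in both mechanisms, so the total privacy loss is at most $\varepsilon$.

On the joint success event, the value of this query is $|M_t|$, and
$$\nu_b(G_t)/(1+\eta/3)\le|M_t|\le\nu_b(G_t).$$
Since $(1+\eta/3)^2\le1+\eta$, the answer is an $(\eta,2\alpha)$-accurate estimate of $\nu_b(G_t)$. ∎
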